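\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}

\title[Cellularity of cyclotomic BMW algebras]{A short proof of the
cellularity of cyclotomic Birman--Wenzl--Murakami algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that cyclotomic BMW algebras are cellular by bending one strand
at a time and then counting.
\end{abstract}

\maketitle

\section{Introduction}

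This paper gives a short proof of the theorem of Goodman \cite{G} and Yu
\cite{Yu} that cyclotomic Birman--Wenzl--Murakami (BMW) algebras over
admissible integral domains are cellular.

The BMW algebras \cite{BW,Mu} are the algebraic counterpart of Kauffman's
link invariant, and they can be realized as algebras of tangles modulo
skein relations. Letting the tangles wind around a pole gives the affine
BMW algebras, which have one more generator $y$ \cite{HO,GH1}. A
polynomial relation of degree $r$ on $y$ then gives the cyclotomic BMW
algebra $W_n$. Over an admissible integral domain, $W_n$ is again an
algebra of tangles, and it is free of rank $r^n(2n-1)!!$
\cite{GH2,GH3,WY2,Yu}. It has as a quotient the cyclotomic Hecke algebra
$H_n$, which is cellular of rank $r^n n!$ \cite{AK,GL,DJM}. These facts
are the starting point of \cite{G}, and they are the only results we
quote. We use no basis of $W_n$ and no lemma from \cite{G}.

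Several proofs of cellularity are known. Goodman constructs new bases of
$W_n$ by a straightening algorithm for tangles, and then analyzes the
action of the generators case by case. Wilcox and Yu \cite{Yu,WY2,WY3},
Rui and Xu \cite{RX}, and Rui and Si \cite{RS} proceed by extended
calculations with generators and relations. Goodman and Graber \cite{GG}
use the Jones basic construction. Their argument depends on the generic
semisimple representation theory of $W_n$ and on Mathas's cell filtration
of induced modules for $H_n$ \cite{Ma}; in return, it shows that the
cellular structures are compatible with induction and restriction. Gao,
Rui and Song \cite{GRS1,GRS2} obtain a triangular structure on the
cyclotomic Kauffman category from a basis theorem for all of its morphism
spaces.

Our proof rests on one observation. Bending a strand turns tangles from
$s+1$ points to $n-1$ points into tangles from $s$ points to $n$ points.
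By a short induction, this gives generators for the latter as a right
$W_s$--module, modulo tangles of lower rank
(Proposition~\ref{prop:generators}). A count and the cellularity of $H_s$
then finish the proof (Theorem~\ref{thm:main}). We do not straighten
tangles, compute the action of the generators of $W_n$ on a basis, or use
any representation theory. The cellular basis that results is the one in
\cite{G}, as we check in Section~\ref{sec:closed}.

The closest earlier work is \cite{GG} and its sequel by Enyang and Goodman
\cite{EG}. Bending is the diagrammatic form of the relation
$W_{n+1}e_n=W_ne_n$ used there, in a method that goes back to Wenzl
\cite{We}. Our recursion is a coarse version of the recursion along paths
in \cite{EG}. The simplification comes from carrying out the induction
before any cellular basis or cell module is introduced. The form of the
basis is that of an inflation in the sense of K\"onig and Xi \cite{KX},
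which Xi used for the ordinary BMW algebras \cite{Xi}. Deducing linear
independence from the rank is also done in \cite{GH2,G}.

\section{Preliminaries}

\subsection{Definitions}
Fix an integral domain $S$ with elements $\rho$, $q$, $u_1,\dots,u_r$ and
$\delta_j$ ($j\ge0$). Put $z=q-q\inv$. We assume that $\rho$, $q$,
$\delta_0$ and the $u_i$ are units, and that
$\rho-\rho\inv=z(\delta_0-1)$.

\begin{definition}\label{def:W}
Let $W_0=S$. For $n\ge1$, the \emph{cyclotomic BMW algebra} $W_n$ is
generated over $S$ by $y^{\pm1}$, $g_i^{\pm1}$ and $e_i$ ($1\le i<n$),
subject to the following relations.
\begin{enumerate}
\item $g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}$ and $yg_1yg_1=g_1yg_1y$. The
elements $g_i,e_i$ commute with $g_j,e_j$ if $|i-j|\ge2$, and with $y$ if
$i\ge2$.
\item $g_i-g_i\inv=z(1-e_i)$.
\item $(y-u_1)\cdots(y-u_r)=0$.
\item $e_i^2=\delta_0e_i$, \ $e_ie_{i\pm1}e_i=e_i$, \
$g_ig_{i\pm1}e_i=e_{i\pm1}e_i$, \ $e_ig_{i\pm1}g_i=e_ie_{i\pm1}$.
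\item $g_ie_i=e_ig_i=\rho\inv e_i$ and $e_ig_{i\pm1}e_i=\rho e_i$.
\item $e_1y^je_1=\delta_je_1$ for $j\ge1$, and
$e_1yg_1y=\rho e_1=yg_1ye_1$.
\end{enumerate}
Following \cite{G}, we call $S$ \emph{admissible} if
$e_1,ye_1,\dots,y^{r-1}e_1$ are linearly independent in $W_2$. The notion
is due to Wilcox and Yu \cite{WY1}.
\end{definition}

An \emph{affine $(k,\ell)$--tangle diagram} has $k$ upper endpoints, $\ell$
lower endpoints, and a fixed vertical \emph{flagpole} to their left, which
the strands may cross. Let $K(k,\ell)$ be the $S$--module spanned by
regular isotopy classes of such diagrams, modulo the skein relations of
\cite{GH2}. These are the local diagrammatic forms of relations (2), (3)
and (5), together with the rule that a free loop winding $j\ge0$ times
around the flagpole may be replaced by $\rho^{-j}\delta_j$. Note that
$K(k,\ell)=0$ if $k+\ell$ is odd.

The skein relations are preserved by the following three operations.
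\begin{itemize}
\item For $a\in K(\ell,m)$ and $b\in K(k,\ell)$, placing $b$ above $a$
gives the product $ab\in K(k,m)$.
\item Adding a vertical strand at the right of $a$ gives $a\otimes1$. We
have $ab\otimes1=(a\otimes1)(b\otimes1)$.
\item Turning $a$ over about a horizontal line in the page gives $a^*$. We
have $(ab)^*=b^*a^*$.
\end{itemize}
Let $\cap_i\in K(k,k+2)$ be the diagram without crossings in which an arc
joins the lower endpoints $i$ and $i+1$, and all other strands run from top
to bottom. Put $\cup_i=\cap_i^*$.

\begin{theorem}[\cite{GH2,GH3,WY2,Yu}]\label{thm:rank}
Suppose that $S$ is admissible. For every $n\ge0$, the algebra $W_n$ is
free of rank $r^n(2n-1)!!$ and is isomorphic to $K(n,n)$. The isomorphism
takes $g_i$ to the positive crossing of strands $i$ and $i+1$, $e_i$ to
$\cap_i\cup_i$, and $y$ to $\rho$ times the diagram in which the first
strand circles the flagpole once.
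\end{theorem}

From now on $S$ is admissible, and we identify $W_n$ with $K(n,n)$. The
involution $*$ fixes $y$, $g_i$ and $e_i$.

\subsection{Tangles of lower rank and the Hecke algebra}
The tangles of \emph{rank less than $s$} are the elements of
\[
I_s(m,n)=\sum_{k<s}K(k,n)\,K(m,k)\subseteq K(m,n).
\]
We write $I_s$ when $m$ and $n$ are understood. Membership in $I_s$ is
preserved by $*$ and by multiplication by any tangle on either side.
Moreover, $I_s\otimes1\subseteq I_{s+1}$.

The \emph{cyclotomic Hecke algebra} $H_s$ is the quotient of $W_s$ by the
ideal generated by the $e_i$. It inherits the involution $*$. Let
$p:W_s\to H_s$ be the quotient map. Since $e_i=\cap_i\cup_i$, we have
$\ker p\subseteq I_s$.

\subsection{Cellular bases}
We use the definition of Graham and Lehrer \cite{GL} in the form adopted
in \cite{G}.

\begin{definition}\label{def:cell}
Let $A$ be an $S$--algebra with an involutive anti-automorphism $*$, and
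let $\Lambda$ be a partially ordered set. Consider an $S$--basis
$\{c^\la_{\fu,\fv}:\la\in\Lambda,\ \fu,\fv\in\cT(\la)\}$ of $A$, and write
$\breve A^\la$ for the span of the basis elements with upper index greater
than $\la$. The basis is \emph{cellular} if, modulo $\breve A^\la$,
\begin{enumerate}
\item[(C1)] $a\,c^\la_{\fu,\fv}\equiv
\sum_{\fu'}\kappa_{\fu',\fu}(a)\,c^\la_{\fu',\fv}$ for all $a\in A$, with
coefficients in $S$ that do not depend on $\fv$;
\item[(C2)] $(c^\la_{\fu,\fv})^*\equiv c^\la_{\fv,\fu}$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{AK,GL,DJM}]\label{thm:hecke}
The algebra $H_s$ is free of rank $r^ss!$ and has a cellular basis with
respect to $*$.
\end{theorem}

For each $s$, fix any cellular basis
$\{c^\la_{\fu,\fv}:\la\in\Lambda_s\}$ of $H_s$ and any $S$--linear section
$t:H_s\to W_s$ of $p$. Then
\begin{equation}\label{eq:section}
a\equiv t(p(a))\pmod{I_s}\qquad\text{for all }a\in W_s.
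\end{equation}

\section{Generators for the modules of tangles}

\subsection{Adding one strand in the Hecke algebra}
For $s\ge0$, $1\le j\le s+1$ and $0\le m<r$, put
\[
h_{j,m}=g_{j-1}\cdots g_1\;y^m\;g_1\inv\cdots g_s\inv\in W_{s+1}.
\]
The next lemma is a variant of the familiar coset decompositions of
cyclotomic Hecke algebras; compare \cite{AK,La}.

\begin{lemma}\label{lem:coset}
$W_{s+1}=\sum_{j,m}h_{j,m}\,(W_s\otimes1)+\ker p$.
\end{lemma}

\begin{proof}
We compute in $H_{s+1}$, keeping the names of the generators. Let $B$ be
the image of $W_s\otimes1$, and put $L=\sum_{j,m}h_{j,m}B$ and
$d=g_1\inv\cdots g_s\inv$. Let $A$ and $A'$ be the subalgebras generated by
$g_1,\dots,g_s$ and by $g_2,\dots,g_s$, respectively. The coset
decomposition of the symmetric group gives
$A=\sum_j g_{j-1}\cdots g_1A'$. Now $A'$ commutes with $y$, and
$A'd\subseteq dB$ because $g_{i+1}d=dg_i$. Since the $y^m$ with $0\le m<r$
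span all powers of $y$, it follows that
\[
L=\sum_{m\in\mathbb Z}A\,y^m d\,B .
\]
Thus $1\in L$ and $AL\subseteq L$. As $y\inv$ is a polynomial in $y$, it
remains to show that $yh_{j,m}\in L$.

This is clear for $j=1$. For $j\ge2$, the element $y$ commutes with
$g_{j-1}\cdots g_2\in A$, so we may take $j=2$. In this case $s\ge1$ and
$y\in B$. Since $y$ commutes with $g_1yg_1$, we have
$yg_1y^mg_1\inv=g_1\inv y^mg_1y$. Write $d=g_1\inv d'$ with $d'\in A'$.
Using $g_1=g_1\inv+z$, we obtain
\[
yh_{2,m}=g_1\inv y^mg_1\,d'y=g_1\inv y^md\,y+z\,d\,y^{m+1}\in L.\qedhere
\]
\end{proof}

\subsection{Bending}
Define $\beta:K(k+1,\ell)\to K(k,\ell+1)$ by
\[
\beta(a)=(a\otimes1)\,\cap_{k+1}.
\]
This carries the last upper endpoint of $a$ around the right side and makes
it the last lower endpoint. The map $\beta$ is surjective, because
straightening a zigzag gives $b=\beta(\cup_{\ell+1}(b\otimes1))$ for
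$b\in K(k,\ell+1)$. Directly from the definition,
\begin{equation}\label{eq:bend}
\beta(ab)=(a\otimes1)\,\beta(b)
\qquad\text{and}\qquad
\beta\bigl(a\,(c\otimes1)\bigr)=\beta(a)\,c\quad(c\in W_k).
\end{equation}

Let $\cP_{n,s}$ be the set of partial matchings of $\{1,\dots,n\}$ with $s$
unmatched points, in which each matched pair has a label in
$\{0,\dots,r-1\}$. We attach an element $T_P\in K(s,n)$ to each
$P\in\cP_{n,s}$, starting from $T_\emptyset=1$ for $n=0$. For $n\ge1$, let
$P'$ be obtained from $P$ by deleting the point $n$; its partner, if there
is one, becomes unmatched. There are two cases.
\begin{enumerate}
\item[(a)] If $n$ is unmatched, put $T_P=T_{P'}\otimes1$.
\item[(b)] If $n$ is matched, with label $m$, to the $j$--th unmatched
point of $P'$, put $T_P=\beta(T_{P'}h_{j,m})$.
\end{enumerate}
Every $P'\in\cP_{n-1,s-1}$ occurs in case (a). Every
$P'\in\cP_{n-1,s+1}$ occurs in case (b), with every pair $(j,m)$.

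\begin{proposition}\label{prop:generators}
For all $n,s\ge0$,
\[
K(s,n)=\sum_{P\in\cP_{n,s}}T_PW_s+I_s(s,n).
\]
\end{proposition}

\begin{proof}
We use induction on $n$, for all $s$ at once. The case $n=0$ holds because
$K(0,0)=W_0$ and $K(s,0)\subseteq I_s$ for $s>0$.

Let $n\ge1$, and let $M$ denote the right side, which is a right
$W_s$--module. Since $\beta$ is surjective, it is enough to show that
$\beta$ maps $K(s+1,n-1)$ into $M$. By the induction hypothesis and
Lemma~\ref{lem:coset}, $K(s+1,n-1)$ is spanned by $I_{s+1}$ and the
elements $T_{P'}h_{j,m}(c\otimes1)$ with $P'\in\cP_{n-1,s+1}$ and
$c\in W_s$. By \eqref{eq:bend} and (b), $\beta$ takes each of the latter
to an element $T_Pc\in M$.

By parity, $I_{s+1}$ is spanned by products $ab$ with $a\in K(k,n-1)$,
$b\in K(s+1,k)$ and $k\le s-1$. For these,
\[
\beta(ab)=(a\otimes1)\,\beta(b),\qquad\beta(b)\in K(s,k+1).
\]
If $k<s-1$, this lies in $I_s$. If $k=s-1$, then $\beta(b)\in W_s$, and the
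induction hypothesis gives $a\in\sum_{P'}T_{P'}W_{s-1}+I_{s-1}$, with $P'$
running over $\cP_{n-1,s-1}$. Hence $a\otimes1\in M$ by (a), and so
$\beta(ab)\in M$.
\end{proof}

\section{Cellular bases of cyclotomic BMW algebras}

\subsection{Cellular bases}
Fix $n$. Let $\Lambda$ consist of the pairs $(s,\la)$ with $0\le s\le n$,
$n-s$ even, and $\la\in\Lambda_s$. Declare $(k,\mu)>(s,\la)$ if $k<s$, or
if $k=s$ and $\mu>\la$. Put $\cT(s,\la)=\cP_{n,s}\times\cT(\la)$, and let
$\cC$ be the family of elements
\[
c^{(s,\la)}_{(P,\fu),(Q,\fv)}=T_P\;t(c^\la_{\fu,\fv})\;T_Q^*\in W_n .
\]

\begin{theorem}\label{thm:main}
If $S$ is an admissible integral domain, then $\cC$ is a cellular basis of
$W_n$ with partially ordered set $\Lambda$.
\end{theorem}

\begin{proof}
\emph{Spanning.} Let $V_s=\sum_{P,Q}T_P\,t(H_s)\,T_Q^*$ be the span of the
members of $\cC$ with a given $s$. Take $a,b\in K(s,n)$. By
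Proposition~\ref{prop:generators}, $a\equiv\sum_PT_Pa_P$ and
$b\equiv\sum_QT_Qb_Q$ modulo $I_s$, with $a_P,b_Q\in W_s$. By
\eqref{eq:section},
\[
ab^*\equiv\sum_{P,Q}T_P\;t\bigl(p(a_Pb_Q^*)\bigr)\,T_Q^*\pmod{I_s}.
\]
Thus $K(s,n)K(n,s)\subseteq V_s+I_s(n,n)$. Induction on $s$ now gives
\begin{equation}\label{eq:lower}
I_s(n,n)\subseteq\sum_{k<s}V_k ,
\end{equation}
and taking $s=n$ shows that $\cC$ spans $W_n$.

\emph{Independence.} The family $\cC$ has $\sum_s|\cP_{n,s}|^2\,r^ss!$
members. This sum counts the perfect matchings of two rows of $n$ points
with labels in $\{0,\dots,r-1\}$ on the pairs. Indeed, such a matching with
$s$ pairs between the rows consists of two elements of $\cP_{n,s}$ and a
labelled bijection between their unmatched points. So $\cC$ has
$r^n(2n-1)!!$ members, which is the rank of the free module $W_n$. Since
$\cC$ spans, it is a basis.

\emph{The axioms.} Fix $(s,\la)$. The module $\breve W_n^{(s,\la)}$
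contains every $T_P\,t(\breve H_s^\la)\,T_Q^*$, and it contains $I_s(n,n)$
by \eqref{eq:lower}. Given $w\in W_n$ and $P\in\cP_{n,s}$, use
Proposition~\ref{prop:generators} to write
$wT_P\equiv\sum_{R\in\cP_{n,s}}T_Ra_R$ modulo $I_s$, with $a_R\in W_s$. By
\eqref{eq:section} and (C1) for $H_s$, we have, modulo
$\breve W_n^{(s,\la)}$,
\begin{align*}
w\,T_P\,t(c^\la_{\fu,\fv})\,T_Q^*
&\equiv\sum_RT_R\;t\bigl(p(a_R)\,c^\la_{\fu,\fv}\bigr)\,T_Q^*\\
&\equiv\sum_{R,\fu'}\kappa_{\fu',\fu}(p(a_R))\;
T_R\,t(c^\la_{\fu',\fv})\,T_Q^* .
\end{align*}
The coefficients do not depend on $(Q,\fv)$, so (C1) holds. Finally, $p$
commutes with $*$, so \eqref{eq:section} and (C2) for $H_s$ give
\[
\bigl(T_P\,t(c^\la_{\fu,\fv})\,T_Q^*\bigr)^*
\equiv T_Q\;t\bigl((c^\la_{\fu,\fv})^*\bigr)\,T_P^*
\equiv T_Q\,t(c^\la_{\fv,\fu})\,T_P^* .
\]
This is (C2).
\end{proof}

\begin{remark}
Admissibility was used only through Theorem~\ref{thm:rank}, so the proof
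applies whenever the conclusion of that theorem holds.

The original definition in \cite{GL} has an equality in (C2). Our basis
satisfies this equality if the bases of the $H_s$ do and $t$ commutes with
$*$. If $2$ is a unit, such a section is obtained by averaging. For general
$S$, the stricter form of cellularity is due to Wilcox and Yu
\cite{Yu,WY3}; it is not part of the theorem of \cite{G}, and we do not
reprove it.
\end{remark}

\subsection{A closed formula}\label{sec:closed}
The proof of cellularity is complete. We now solve the recursion for $T_P$
in order to identify $\cC$ with the basis of \cite{G}.

Let $P\in\cP_{n,s}$ and $f=(n-s)/2$. List the pairs of $P$ in increasing
order of their larger elements. Let the $i$--th pair be
$\pi(2i-1)<\pi(2i)$, with label $m_i$, and let the unmatched points be
$\pi(2f+1)<\dots<\pi(n)$. This defines a permutation $\pi$. Write
$\sigma_i$ for the transposition $(i,i+1)$, and put
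$g_\pi=g_{i_1}\cdots g_{i_\ell}$ for a reduced word
$\pi=\sigma_{i_1}\cdots\sigma_{i_\ell}$. With
$y_i=g_{i-1}\cdots g_1yg_1\cdots g_{i-1}$, set
\[
Y_f=y_1^{m_1}y_3^{m_2}\cdots y_{2f-1}^{m_f},\qquad
\Omega_f=\cap_{2f-1}\cdots\cap_3\cap_1 .
\]

\begin{proposition}
$T_P=g_\pi Y_f\,\Omega_f$.
\end{proposition}

\begin{proof}
Sliding an arc past a strand gives $g_ig_{i+1}\cap_i=\cap_{i+1}$ and
$g_{i+1}g_i\cap_{i+1}=\cap_i$. Hence $y_{i+2}\cap_i=\cap_iy_i$, and we have
\begin{equation}\label{eq:slide}
\begin{gathered}
g_{2f+i}\,\Omega_f=\Omega_f\,g_i,\qquad y_{2f+1}\,\Omega_f=\Omega_f\,y,\\
g_{s+1}\cdots g_2\cap_1=g_1\inv\cdots g_s\inv\cap_{s+1}.
\end{gathered}
\end{equation}

We use induction on $n$, the case $n=0$ being trivial. In case (a), both
sides of the formula are obtained from those for $P'$ by adding a strand.
In case (b), put $k=2f-2$, and let $\pi'$ be the permutation attached to
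$P'$, extended to fix $n$. Then $m=m_f$ and
\[
\pi=\pi'\,(\sigma_{k+j-1}\cdots\sigma_{k+1})(\sigma_{n-1}\cdots\sigma_{k+2}).
\]
The word following $\pi'$ is reduced and $\pi'$ is increasing on
$\{k+1,\dots,n\}$, so the lengths add. Moreover, $Y_{f-1}$ commutes with
$g_i$ for $i>k$, and $\Omega_f=\Omega_{f-1}\cap_1$. By \eqref{eq:slide} and
the induction hypothesis,
\begin{align*}
g_\pi Y_f\,\Omega_f
&=g_{\pi'}Y_{f-1}\Omega_{f-1}\,
(g_{j-1}\cdots g_1)\,y^m\,(g_{s+1}\cdots g_2)\cap_1\\
&=(T_{P'}h_{j,m}\otimes1)\cap_{s+1}=T_P.\qedhere
\end{align*}
\end{proof}

The permutations $\pi$ that occur form the set $\mathcal D_{f,n}$ of
\cite{G}. Factor $\pi=\alpha\alpha_2$, where $\alpha$ is a
$(2f,s)$--shuffle and $\alpha_2$ permutes $\{1,\dots,2f\}$. Then
$T_P=\rho^{m_1+\dots+m_f}g_\alpha(x\otimes1^{\otimes s})$, where $x$ is the
$(0,2f)$--tangle that \cite{G} attaches to $\alpha_2$ and the labels. For
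two such tangles $x,x'$ and $a\in W_s$, the product
$(x\otimes1^{\otimes s})\,a\,(x'\otimes1^{\otimes s})^*$ is the element
written $xx'^*\odot a$ there. So, with the section $t$ chosen in \cite{G},
the family $\cC$ is the cellular basis of that paper, up to a rescaling of
each $T_P$ by a power of $\rho$. Such a rescaling does not affect (C1) or
(C2).

\end{document}
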